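# Majority is asymptotically optimal for non-interactive correlation distillation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each of $k$ players receives an independent noisy copy of a random string and outputs an unbiased bit. Mossel, O'Donnell, Regev, Steif and Sudakov determined the optimal agreement probability up to a factor $k^{o(1)}$, and asked whether majority is optimal up to a factor $1+o(1)$. We prove that it is, and obtain the exact asymptotics. The main step is to show that Borell's Gaussian noise stability inequalities hold on the discrete cube with no assumption on influences. They hold up to a constant factor for all sets, and up to a factor $1+o(1)$ in the small-set regime specified below.

## 1. Introduction

A pair $x,y\in\{-1,1\}^n$ is *$r$-correlated* if the pairs $(x_i,y_i)$ are independent, with $\mathbb Ex_i=\mathbb Ey_i=0$ and $\mathbb Ex_iy_i=r$. Fix $\rho\in(0,1)$ and put
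$$\nu=\rho^{-2}-1,\qquad \gamma=(1-\rho)/24 .$$

In non-interactive correlation distillation on the star [10, 11], $k$ players receive conditionally independent $\rho$-correlated copies of a uniform string $x$. Each applies a balanced Boolean function to their copy. Let $\mathcal M_k$ be the supremum, over $n$ and the functions, of the probability that all outputs agree. Let $\mathrm{Maj}_k$ be the limit of this probability, as $n\to\infty$ through odd values, when everyone uses majority. Put $r_k=\mathcal M_k/\mathrm{Maj}_k$.

### Previous results

Mossel, O'Donnell, Regev, Steif and Sudakov [11, Theorem 4.1] proved that $\mathcal M_k=k^{-\nu+o(1)}$. Their proof gives
$$\mathcal M_k\le k^{-\nu}e^{O(\sqrt{\log k})},\qquad r_k\le e^{O(\sqrt{\log k})}.$$
They asked whether $r_k\to1$ [11, Section 7]. To my knowledge these are still the best bounds for large $k$, and it was not known whether $r_k$ is bounded.

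Later work concerns other regimes. Dictators are optimal for $k\le5$ by Yu [15], and for $k\le9$ by Javanmard, Mirrokni and Woodruff [6]. Li and Médard [8] treat $k$ large in terms of $n$. See [16] for a survey.

The underlying problem is to bound $\mathbb P(x\in A,y\in B)$ in terms of the measures of $A$ and $B$. Borell [2] solved its Gaussian version. On the cube, hypercontractivity and reverse hypercontractivity give the correct exponents for small sets [11, 13], with refinements for exponentially small sets in [7, 14]. The Majority is Stablest theorem [12, 3, 4] gives Borell's bound up to an additive error when influences are small.

### New results

**Theorem 1.** As $k\to\infty$, we have $1\le r_k\le 1+O((\log k)^{-\gamma})$, and
$$\mathcal M_k=\bigl(1+O((\log k)^{-\gamma})\bigr)\;2\sqrt\nu\,\Gamma(\nu)\;k^{-\nu}\,(4\pi\log k)^{(\nu-1)/2}.$$

Let $\phi$ and $\Phi$ be the standard normal density and distribution function. Let $\Lambda_r(a,b)$ be the probability that two standard normals with correlation $r$ are at most $\Phi^{-1}(a)$ and $\Phi^{-1}(b)$, respectively.

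**Theorem 2.** There are $c,C>0$, depending only on $\rho$, such that for all $n$, all $A,B\subseteq\{-1,1\}^n$ of measures $a,b$, and $\rho$-correlated $x,y$,
$$c\,\Lambda_{-\rho}(a,b)\le\mathbb P(x\in A,\ y\in B)\le C\,\Lambda_\rho(a,b).$$

For $r\in\{\rho,-\rho\}$ and $z\in\mathbb R^2$, write
$$\varepsilon=\operatorname{sgn}r,\qquad \Sigma=\begin{pmatrix}1&r\\ r&1\end{pmatrix},\qquad \|z\|^2=z^{\mathsf T}\Sigma^{-1}z,\qquad \xi(z)=-\Sigma^{-1}z .$$
Let $\mathcal C_\delta$ be the cone on which both coordinates of $\xi(z)$ are at least $\delta\|z\|$.

**Theorem 3.** Let $r=\pm\rho$ and $\delta>0$. Let $A,B\subseteq\{-1,1\}^n$ have measures $a,b$, and suppose that $z=(\Phi^{-1}(a),\Phi^{-1}(b))\in\mathcal C_\delta$ and $\|z\|\ge1$. Then for $r$-correlated $x,y$,
$$\varepsilon\left(\frac{\mathbb P(x\in A,\ y\in B)}{\Lambda_r(a,b)}-1\right)\le C(\rho,\delta)\,\|z\|^{-2\gamma}.$$

Replacing $(y,B)$ by $(-y,-B)$ changes the sign of the correlation. For small $\delta$, the cone contains the negative quadrant when $r=-\rho$, and the negative diagonal when $r=\rho$. Hence, for $\rho$-correlated $x,y$ and $0<a,b\le\frac12$,
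$$\mathbb P(x\in A,\ y\in B)\ge\bigl(1-C(\log\tfrac1{ab})^{-\gamma}\bigr)\Lambda_{-\rho}(a,b),\tag{1}$$
$$\mathbb P(x\in A,\ y\in A)\le\bigl(1+C(\log\tfrac1{a})^{-\gamma}\bigr)\Lambda_{\rho}(a,a).\tag{2}$$
Hamming balls attain $\Lambda_{\pm\rho}$ in the limit $n\to\infty$, so both bounds are asymptotically sharp. In particular, as $a\to0$, (2) improves the classical small-set expansion bound $a^{2/(1+\rho)}$ to the optimal
$$(1+o(1))\frac{(1+\rho)^{3/2}}{(1-\rho)^{1/2}}\;a^{2/(1+\rho)}\,\bigl(4\pi\log\tfrac1a\bigr)^{-\rho/(1+\rho)}.$$

### Method

We reveal the coordinates in random order and evaluate $\Lambda_r$ at the conditional measures of the two sets. The use of $\Lambda_r$ as a potential is due to Mossel and Neeman [9], and on the cube to De, Mossel and Neeman [3]. Related martingale arguments appear in [4, 5].

The new observation is that the two-point inequality for $\Lambda_r$ holds with no error outside a compact subset of $(0,1)^2$ (Section 3). This gives Theorem 2 (Section 4). Inside the compact set, losses come only from coordinates that are influential for both sets. Such coordinates would bias a certain linear statistic of $y$. We show that this statistic is concentrated on the paths that matter (Section 5), which gives Theorem 3 (Section 6). Theorem 1 then follows by majorization (Section 7).

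## 2. Preliminaries

Constants depend only on $\rho$, and on $\delta$ when a cone is involved. Put $\sigma=\sqrt{1-\rho^2}$ and $\kappa=1/(1-\rho)$. Besides the Hoeffding–Azuma inequality, we use two known results.

**Reverse hypercontractivity** ([1]; [11, Corollary 3.3]). If $x,y$ are $\pm\rho$-correlated and $A,B$ have measures $a,b$, then
$$\mathbb P(x\in A,\ y\in B)\ge(ab)^\kappa.\tag{3}$$

**General hypercontractivity** [13, Chapter 10]. Consider a power of a finite probability space whose atoms have mass at least $\lambda$. Let $\mathrm T_\theta$ be the operator that resamples each coordinate with probability $1-\theta$. For $q>2$,
$$\|\mathrm T_\theta F\|_{L^2}\le\|F\|_{L^{q/(q-1)}}\quad\text{if }0\le\theta\le(q-1)^{-1/2}\lambda^{1/2-1/q}.\tag{4}$$

**Gaussian estimates.** For $z=(s,t)$, write $G(z)=\Lambda_r(\Phi(s),\Phi(t))$ and $\phi_2(z)=e^{-\|z\|^2/2}/(2\pi\sigma)$. Then
$$G(z)=\phi_2(z)\int_{[0,\infty)^2}e^{-\xi(z)\cdot w-\|w\|^2/2}\,dw .$$
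Thus $G(z)\ge c\,\phi_2(z)/(1+\|z\|)^2$ everywhere. For $z\in\mathcal C_\delta$ with $\|z\|\ge1$, and $0\le h\le1$, it follows that
$$G(z)\asymp\frac{\phi_2(z)}{\|z\|^2},\qquad \min\{G(s+h,t),\,G(s,t+h)\}\ge c\,e^{\delta h\|z\|}G(z).\tag{5}$$
If both coordinates of $\xi(z')$ are nonnegative, Chernoff's bound with exponent $\xi(z')$ gives, for every $z$,
$$G(z)\le\exp\bigl(\tfrac12\|z-z'\|^2-\tfrac12\|z\|^2\bigr).\tag{6}$$

Finally, let $s_\alpha=\Phi^{-1}(\Phi(s)+\phi(s)\alpha)$. Its derivatives in $\alpha$ are
$$s_\alpha'=\frac{\phi(s)}{\phi(s_\alpha)},\qquad s_\alpha''=s_\alpha(s_\alpha')^2,\qquad s_\alpha'''=(1+2s_\alpha^2)(s_\alpha')^3.\tag{7}$$
By the first equation, if $(1+|s|)|\alpha|$ is at most a small absolute constant, then $s_\alpha$ is defined and $\frac12\le s'_\alpha\le2$.

## 3. The two-point inequality

Let $a=\Phi(s)$, $b=\Phi(t)$ and $z=(s,t)\in\mathbb R^2$. For $0\le u\le\min(a,1-a)$, $0\le v\le\min(b,1-b)$ and $r$-correlated bits $x,y$, define the *deficit*
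$$D(u,v)=\varepsilon\bigl[\Lambda_r(a,b)-\mathbb E\Lambda_r(a+ux,\,b+vy)\bigr].$$
Put $\alpha=u/\phi(s)$ and $\beta=v/\phi(t)$.

**Lemma 4.** There is $R_0=R_0(\rho)$ such that:

1. If $\|z\|>R_0$, then
$$D(u,v)\ge c\,\frac{\phi_2(z)}{\|z\|^2}\min\bigl\{1,\ \|z\|^2(\alpha-\beta)^2+\|z\|^4(\alpha^4+\beta^4)\bigr\}.$$
2. If $\|z\|\le R_0$, then $D(u,v)\ge-Cu^2v^2$.

*Proof.* By continuity we may assume that $a\pm u$ and $b\pm v$ lie in $(0,1)$.

**Step 1: if $u,v>0$, $\partial_uD\le0$ and $\partial_vD\le0$, then $\|z\|\le C$.**

Write $\Phi^{-1}(a\pm u)=\bar s\pm p$ and $\Phi^{-1}(b\pm v)=\bar t\pm q$. Put
$$\mu=\frac{\bar t-r\bar s}\sigma,\quad \mu'=\frac{\bar s-r\bar t}\sigma,\quad h_\pm=\frac{q\pm\rho p}\sigma,\quad h'_\pm=\frac{p\pm\rho q}\sigma,$$
and let $\psi_\mu(h)=\Phi(\mu+h)-\Phi(\mu-h)$. Since $\partial_a\Lambda_r=\Phi((t-rs)/\sigma)$,
$$4\,\partial_uD=(1-\rho)\psi_\mu(h_+)-(1+\rho)\psi_\mu(h_-).\tag{8}$$
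The same formula with primes gives $4\partial_vD$. Our assumptions therefore force $h_-,h'_->0$, so that $\rho<p/q<1/\rho$. They also give
$$\frac{\psi_\mu(h_+)}{\psi_\mu(h_-)}\le\frac{1+\rho}{1-\rho},\qquad \frac{\psi_{\mu'}(h'_+)}{\psi_{\mu'}(h'_-)}\le\frac{1+\rho}{1-\rho}.\tag{9}$$
We claim that
$$|\mu|\le h_-+C,\qquad|\mu'|\le h'_-+C.\tag{10}$$

Suppose first that $p\ge1$. Then $h_+-h_-$ and $h'_+-h'_-$ are at least $d=2\rho^2/\sigma$. Shift the interval $[|\mu|-h_-,|\mu|+h_-]$ to the left by $d$. It stays inside $[|\mu|-h_+,|\mu|+h_+]$, and its Gaussian measure is multiplied by at least $\exp(d(|\mu|-h_-)-d^2/2)$. So (9) gives the first bound in (10). The second follows in the same way.

Suppose next that $p<1$. The function $\Theta(w)=\log(\sinh w/w)$ is even and convex, and $\Theta(w)\asymp\min(w^2,|w|)$. For $h>0$,
$$e^{\Theta(\mu h)-h^2/2}\le\frac{\psi_\mu(h)}{2h\phi(\mu)}\le e^{\Theta(\mu h)}.$$
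Moreover,
$$\frac{h_+h'_+}{h_-h'_-}=\frac{(1+\rho^2)pq+\rho(p^2+q^2)}{(1+\rho^2)pq-\rho(p^2+q^2)}\ge\Bigl(\frac{1+\rho}{1-\rho}\Bigr)^2.$$
Multiplying the two inequalities in (9) therefore gives
$$[\Theta(\mu h_+)-\Theta(\mu h_-)]+[\Theta(\mu'h'_+)-\Theta(\mu'h'_-)]\le Cp^2.$$
By convexity, the first bracket is at least $\Theta(\mu(h_+-h_-))\ge cp^2\min(\mu^2,|\mu|)$. The same holds for the second bracket with $\mu'$. Hence $|\mu|,|\mu'|\le C$, which proves (10).

Now $\sigma\bar s=\mu'+r\mu$ and $h'_-+\rho h_-=\sigma p$. So (10) gives $|\bar s|\le p+C$. It follows that $a=\frac12(\Phi(\bar s+p)+\Phi(\bar s-p))$ is bounded away from $0$ and $1$. By symmetry, so is $b$.

**Step 2: local expansion.**

Let $m=1+\|z\|$ and $\omega=\max(\alpha,\beta)$. Define
$$F(\alpha,\beta)=G(s_\alpha,t_\beta)/\phi_2(z),\qquad P=\phi_2(s_\alpha,t_\beta)/\phi_2(z).$$
Differentiation gives
$$F_{\alpha\alpha}=-rP(s_\alpha')^2,\qquad F_{\alpha\beta}=Ps'_\alpha t'_\beta,\qquad F_{\beta\beta}=-rP(t'_\beta)^2.$$
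By (7), the derivatives of $F$ of order $j$, for $2\le j\le6$, are $O(m^{j-2})$ when $|\alpha|,|\beta|\le c/m$. At the origin, with $\xi=\xi(z)=\nabla\log\phi_2(z)$,
$$\begin{aligned}
F_{\alpha\alpha\alpha\alpha}&=-r[(\xi_1+2s)(\xi_1+3s)+2-\sigma^{-2}],\\
F_{\alpha\alpha\alpha\beta}&=-r[(\xi_1+2s)\xi_2+r\sigma^{-2}],\\
F_{\alpha\alpha\beta\beta}&=-r[\xi_2(\xi_2+t)-\sigma^{-2}].
\end{aligned}$$
The other two fourth derivatives follow by symmetry. Substituting $s=-\xi_1-r\xi_2$ and $t=-\xi_2-r\xi_1$ gives
$$F_{\alpha\alpha\alpha\alpha}+4rF_{\alpha\alpha\alpha\beta}+6F_{\alpha\alpha\beta\beta}+4rF_{\alpha\beta\beta\beta}+F_{\beta\beta\beta\beta}=-2r\bigl(\sigma^2(\xi_1^2+\xi_2^2)-2\bigr).$$

Terms of odd order vanish in $\mathbb EF(\alpha x,\beta y)$. Hence
$$D/\phi_2(z)=\tfrac\rho2(\alpha-\beta)^2+Q(\alpha,\beta)+O(m^4\omega^6),$$
where $Q$ is a quartic form with coefficients $O(m^2)$, and $Q(1,1)=\frac\rho{12}(\sigma^2(\xi_1^2+\xi_2^2)-2)$. Replacing $Q(\alpha,\beta)$ by $Q(\omega,\omega)$ costs at most $Cm^2|\alpha-\beta|\omega^3\le\frac\rho4(\alpha-\beta)^2+C'm^4\omega^6$. Thus, for $m\omega\le c$,
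$$\frac{D}{\phi_2(z)}\ge\frac\rho4(\alpha-\beta)^2+\frac\rho{12}\bigl(\sigma^2(\xi_1^2+\xi_2^2)-2\bigr)\omega^4-Cm^4\omega^6.\tag{11}$$

**Step 3: proof of part 1.**

We have $\xi_1^2+\xi_2^2\asymp\|z\|^2$. So for large $R_0$ and a small constant $c_1$, (11) proves part 1 when $m\omega\le c_1$.

If $m\omega>c_1$, minimize $D$ over the part of the rectangle $[0,u]\times[0,v]$ on which $m\omega\ge c_1$. Suppose a minimizer has $m\omega>c_1$. Then the partial derivative in each of its positive coordinates is nonpositive. If both coordinates are positive, this contradicts Step 1 once $R_0$ is large. If only the first is positive, then $h_-<0<h_+$, so $\partial_uD>0$ by (8), again a contradiction. The remaining case is symmetric.

The minimum is therefore attained where $m\omega=c_1$, and there $D\ge c\,\phi_2(z)/m^2$.

**Step 4: proof of part 2.**

Here $m\asymp1$, $u\asymp\alpha$ and $v\asymp\beta$. Assume by symmetry that $\alpha\ge\beta$. If $\alpha$ is at most a small constant $c_2$, then (11) gives $D\ge c(\alpha-\beta)^2-C\alpha^4$. This is nonnegative if $\beta\le\alpha/2$, and is at least $-Cu^2v^2$ otherwise.

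If $\alpha>c_2$, then $D(u,0)\ge c$, by (11) and because $D(\cdot,0)$ is increasing. Since $\Lambda_r$ is 1-Lipschitz in $b$, we get $D(u,v)\ge c-v$. So either $D\ge0$, or both $u$ and $v$ are bounded below and $D\ge-1\ge-Cu^2v^2$. ∎

## 4. The martingale and the proof of Theorem 2

Let $x,y$ be $r$-correlated, and let $f=1_A$ and $g=1_B$. Both Theorem 2 and Theorem 3 are upper bounds on $\varepsilon\,\mathbb Ef(x)g(y)$.

**Reduction to increasing functions.** We use the usual shifting argument, as in [10, 11]. Fix all coordinates except the $i$th, and write $f=f_0+f_1x_i$ and $g=g_0+g_1y_i$. The conditional mean of $fg$ is $f_0g_0+rf_1g_1$. Replacing $f_1,g_1$ by $|f_1|,|g_1|$ keeps the functions Boolean, preserves their means, and does not decrease $\varepsilon\,\mathbb Efg$. It also preserves monotonicity in the other coordinates. So we may assume that $f$ and $g$ are increasing. In particular,
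$$\partial_ig(y):=g(y^{i\to1})-g(y^{i\to-1})\in\{0,1\}.$$

**Revealing the coordinates.** Let $U=(U_1,\dots,U_n)$ be uniform on $[0,1]^n$ and independent of $(x,y)$. List the coordinates as $i_1,\dots,i_n$ in decreasing order of $U_i$. Put $X_j=(x_{i_j},y_{i_j})$, and let $\mathcal F_j$ be generated by $U,X_1,\dots,X_j$. Define
$$a_j=\mathbb E[f(x)\mid\mathcal F_j],\qquad b_j=\mathbb E[g(y)\mid\mathcal F_j],\qquad h_j=\mathbb E[f(x)g(y)\mid\mathcal F_j],$$
$$Z_j=(s_j,t_j)=(\Phi^{-1}(a_j),\Phi^{-1}(b_j)),\qquad G_j=\Lambda_r(a_j,b_j).$$
The coordinates of $Z_j$ may be infinite. We want to compare $h_0$ with $G_0$, and we know that $h_n=G_n$.

We have $a_j=a_{j-1}+u_jx_{i_j}$ and $b_j=b_{j-1}+v_jy_{i_j}$, where $u_j,v_j\ge0$ are predictable. Explicitly, $v_j=\frac12\mathbb E[\partial_{i_j}g(y)\mid\mathcal F_{j-1}]$. It will be important that **$a_j$ and $u_j$ are functions of $(x,U)$ alone.**

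Let $D_j=\varepsilon(G_{j-1}-\mathbb E[G_j\mid\mathcal F_{j-1}])$ and $K=\{z\in\mathbb R^2:\|z\|\le R_0\}$. If $Z_{j-1}$ has an infinite coordinate, then $D_j=0$, because $\Lambda_r$ is linear on each side of the unit square. By Lemma 4, $D_j\ge0$ whenever $Z_{j-1}\notin K$.

Let $T$ be the first $j$ with $Z_j\in K$, or $T=n$ if there is no such $j$. For $j\le T$, define the predictable number $\ell_j\ge0$ by
$$\mathbb E[G_j\mid\mathcal F_{j-1}]=e^{-\varepsilon\ell_j}G_{j-1}.$$
It is finite because the outcome $X_j=(1,1)$ gives $G_j\ge G_{j-1}$. Set $\ell_j=0$ if $G_{j-1}=0$ or $j>T$, and put $L_j=\ell_1+\dots+\ell_j$. Then
$$G_je^{\varepsilon L_j},\text{ stopped at }T,\text{ is a martingale.}\tag{12}$$

If $Z_T\in K$, then $h_T,G_T\in[c,1]$, by (3) applied to the unrevealed coordinates. Otherwise $h_T=G_T$. So there is a constant $L_*=L_*(\rho)$ with
$$e^{-L_*}G_T\le h_T\le e^{L_*}G_T.\tag{13}$$

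*Proof of Theorem 2.* For $r=\rho$, (12) and (13) give $h_0=\mathbb Eh_T\le e^{L_*}\mathbb EG_T\le e^{L_*}G_0$. For $r=-\rho$ they give $h_0\ge e^{-L_*}G_0$. ∎

Define the event
$$\mathcal E=\{Z_T\in K,\ L_T\le L_*\}\in\mathcal F_T .$$
By (12), $\varepsilon(h_0-G_0)=\mathbb E[\varepsilon(h_T-G_Te^{\varepsilon L_T})]$. The integrand is always at most $\varepsilon(h_T-G_T)$, which vanishes if $Z_T\notin K$. By (13), the integrand is also nonpositive if $L_T>L_*$. Hence
$$\varepsilon(h_0-G_0)\le\mathbb E[1_{\mathcal E}\,\varepsilon(h_T-G_T)].\tag{14}$$
For any stopping time $S\le T$, we have $G_Te^{\varepsilon(L_T-L_S)}\ge c$ on $\mathcal E$. So (12) also gives
$$\mathbb P(\mathcal E\mid\mathcal F_S)\le CG_S,\qquad\text{and in particular}\qquad\mathbb P(\mathcal E)\le CG_0.\tag{15}$$

## 5. Paths with bounded deficit

In this section and the next, $z_0:=Z_0$ lies in $\mathcal C_\delta$ and $R=\|z_0\|$ is sufficiently large. By (5), $G_0\asymp R^{-2}e^{-R^2/2}$. Put
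$$\tau=R^{-15/8},\qquad\eta=R^{-1/8}.$$
We write $|\cdot|_q$ for the $\ell^q$ norm on $\mathbb R^n$.

**Lemma 5.** Let $p(x)\in\mathbb R^n$ depend only on $x$, and suppose that
$$|p(x)|_2\le2\tau^{1/2},\qquad|p(x)|_{4/3}\le4\tau^{1/4}\qquad\text{for all }x.\tag{16}$$
Let $Y=\sum_ip_i(x)(y_i-rx_i)$. Then $\mathbb P(\mathcal E,\ Y>\eta)\le e^{-R}G_0$.

*Proof.* The idea is that on $\mathcal E$, the path $Z_j$ follows the segment from $z_0$ to the origin at a speed determined by $(x,U)$. This lets us pass to a tilted measure under which the bits of $y$ are conditionally independent.

**Step 1: a stopping time.**

Let $\alpha_j=u_j/\phi(s_{j-1})$ and $\beta_j=v_j/\phi(t_{j-1})$, with $0/0=0$. Define
$$\lambda_0=1,\qquad\lambda_j=\lambda_{j-1}\sqrt{(1-\alpha_j^2)_+},\qquad m_j=\lambda_{j-1}R .$$
Choose a constant $\delta'\in(0,\frac12)$ such that the ball $\|z-z_0\|\le\delta'R$ lies in $\mathcal C_{\delta/2}$. Let $S$ be the first $j\ge0$ at which one of the following holds:

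- (a) $Z_j$ has an infinite coordinate, or $\|Z_j-\lambda_jz_0\|>\delta'\lambda_jR$;
- (b) $\lambda_j\le R^{-1/4}$;
- (c) $L_{j+1}>L_*$.

This is a stopping time because $L$ is predictable. If (a) and (b) both fail at $j$, then $Z_j$ is finite and outside $K$. Hence $S\le T$. On $\mathcal E$, condition (c) never holds.

Let $1\le j\le S$. Then $Z_{j-1}\in\mathcal C_{\delta/2}$, $\|Z_{j-1}\|\asymp m_j\ge R^{3/4}$, and $L_j\le L_*$. The outcome $X_j=(1,1)$ has probability $(1+r)/4$, so on this outcome $G_j\le CG_{j-1}$. By (5) and monotonicity, on every outcome,
$$s_j\le s_{j-1}+C/m_j,\qquad t_j\le t_{j-1}+C/m_j,\qquad\text{and hence}\qquad\alpha_j,\beta_j\le C/m_j.\tag{17}$$
In particular $\lambda_S\ge\frac12R^{-1/4}$. Also, the quantity
$$e_j=m_j^2(\alpha_j-\beta_j)^2+m_j^4(\alpha_j^4+\beta_j^4)$$
is bounded. Lemma 4 and (5) now give $e_j\le CD_j/G_{j-1}\le C\ell_j$. Thus, for a constant $C_1$,
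$$\sum_{j\le S}e_j\le C_1.\tag{18}$$

For every $j\le n$, set $w_j=\lambda_{j-1}\alpha_j$ if both
$$\lambda_{j-1}>R^{-1/4}\qquad\text{and}\qquad\sum_{l\le j}(m_l\alpha_l)^4\le C_1,$$
and set $w_j=0$ otherwise. These weights are predictable functions of $(x,U)$, and $\sum_j(Rw_j)^4\le C_1$. By (18), $w_j=\lambda_{j-1}\alpha_j$ for $j\le S$, so $\sum_{j\le S}w_j^2=1-\lambda_S^2$. If (b) holds at $S$, then $w_j=0$ for all $j>S$.

**Step 2: linearizing the path.**

For $j\le S$ we have
$$t_j\le t_{j-1}+\beta_jy_{i_j}+\tfrac12t_{j-1}\beta_j^2+Cm_j^2\beta_j^3.$$
If $m_j\beta_j$ is at most a small constant, this is Taylor's formula with (7). Otherwise $m_j^2\beta_j^3\ge c/m_j$, and it follows from (17).

Multiply by $\lambda_j=\lambda_{j-1}(1-\frac12\alpha_j^2+O(\alpha_j^4))$ and use (17). This gives
$$\begin{aligned}
\lambda_jt_j-\lambda_{j-1}t_{j-1}&\le\lambda_{j-1}\bigl[\beta_jy_{i_j}+\tfrac12t_{j-1}(\beta_j^2-\alpha_j^2)+Cm_j^2(\alpha_j+\beta_j)^3\bigr]\\
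&\le\lambda_{j-1}\beta_jy_{i_j}+C\lambda_{j-1}(\alpha_j+\beta_j)\sqrt{e_j}.
\end{aligned}$$
The final bound also holds for $s$, with $\alpha_jx_{i_j}$ in place of $\beta_jy_{i_j}$.

Since $\lambda_{j-1}|\beta_j-\alpha_j|\le\sqrt{e_j}/R$, the error term is at most $C(w_j\sqrt{e_j}+e_j/R)$. By (18) and Cauchy–Schwarz, these errors sum to $O(1)$.

The martingale sum
$$\Delta=\sum_{j\le S}\lambda_{j-1}(\beta_j-\alpha_j)y_{i_j}$$
has predictable coefficients whose squares sum to at most $C_1/R^2$. So $\mathbb Ee^{\theta\Delta}\le e^{C_1\theta^2/(2R^2)}$ for all real $\theta$. For a large constant $C_2$, the event $\Omega=\{|\Delta|\le C_2\}\in\mathcal F_S$ therefore has $\mathbb P(\Omega^c)\le e^{-R^2}$. On $\Omega$ we have, coordinatewise,
$$\lambda_SZ_S\le z_0+\sum_{j\le S}w_jX_j+(C,C).\tag{19}$$

**Step 3: the tilt.**

Let $\xi=\xi(z_0)$. Its coordinates are positive and $O(R)$, and $-\xi\cdot z_0=\xi^{\mathsf T}\Sigma\xi=R^2$. Define the mean-one martingale
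$$M_j=\prod_{l\le j}\frac{\exp(w_l\,\xi\cdot X_l)}{\mathbb E[\exp(w_l\,\xi\cdot X_l)\mid\mathcal F_{l-1}]}.$$
The $l$th denominator depends only on $w_l$. Since $X_l$ is symmetric, its logarithm is $\frac12R^2w_l^2+O(R^4w_l^4)$.

On $\Omega$, when $Z_S$ is finite, (19) gives
$$\begin{aligned}
\log M_S&\ge R^2+\lambda_S\,\xi\cdot Z_S-\tfrac12R^2(1-\lambda_S^2)-CR\\
&=\tfrac12R^2+\tfrac12\|Z_S-\lambda_Sz_0\|^2-\tfrac12\|Z_S\|^2-CR.
\end{aligned}\tag{20}$$

**Step 4: paths on which (a) holds at $S$.**

By (17), no coordinate of $Z_S$ is $+\infty$. If one is $-\infty$, then $G_S=0$.

Otherwise, let $z'$ be the point on the segment from $\lambda_Sz_0$ to $Z_S$ with $\|z'-\lambda_Sz_0\|=\delta'\lambda_SR$. Then $z'\in\mathcal C_{\delta/2}$ and
$$\|Z_S-z'\|^2\le\|Z_S-\lambda_Sz_0\|^2-(\delta'\lambda_SR)^2.$$
Since $\lambda_S^2R^2\ge R^{3/2}/4$, (6) and (20) give $G_S\le M_S\exp(-R^2/2-cR^{3/2})$ on $\Omega$. By (15) and $\mathbb EM_S=1$,
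$$\mathbb P(\mathcal E,\ \Omega,\ \text{(a) holds at }S)\le C\exp(-R^2/2-cR^{3/2}).$$

**Step 5: the remaining paths.**

Suppose that $\mathcal E\cap\Omega$ holds and (a) fails at $S$. Then (b) holds at $S$, so $M_n=M_S$ and $\|Z_S\|\le2R^{3/4}$. By (20), $M_n\ge\exp(R^2/2-CR^{3/2})$.

Let $\widehat{\mathbb P}$ have density $M_n$ with respect to $\mathbb P$. The weights $w_j$ depend only on $(x,U)$. So under $\widehat{\mathbb P}$, conditionally on $(x,U)$, the bits of $y$ are independent, and the law of $y_{i_j}$ is tilted by $\exp(\xi_2w_jy_{i_j})$. The mean of this bit differs from $rx_{i_j}$ by at most $\xi_2w_j\le CRw_j$. By Hölder's inequality,
$$\widehat{\mathbb E}[Y\mid x,U]\le C|p(x)|_{4/3}\,|Rw|_4\le C\tau^{1/4}\le\eta/2.$$
Hoeffding's inequality and (16) then give
$$\widehat{\mathbb P}(Y>\eta)\le\exp\bigl(-\eta^2/(32\tau)\bigr)=\exp(-R^{13/8}/32).$$
Consequently,
$$\mathbb P(\mathcal E,\ \Omega,\ \text{(a) fails at }S,\ Y>\eta)\le\exp\bigl(-R^2/2+CR^{3/2}-R^{13/8}/32\bigr).$$
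Adding this, the bound from Step 4, and $\mathbb P(\Omega^c)$ proves the lemma. ∎

## 6. Proof of Theorem 3

Theorem 2 covers bounded $R$, so let $R$ be large. We may assume that $h_0\le CG_0$. For $r=\rho$ this is Theorem 2, and for $r=-\rho$ there is nothing to prove if $h_0\ge G_0$. We bound the right side of (14).

**Step 1: the path reaches $K$ late.**

Let $J=\#\{i:U_i>\tau\}$. View $F=f(x)g(y)$ as an indicator function on the $n$th power of a four-point space. Apply (4) with $\theta=\sqrt{1-\tau}$ and $q=2+c\tau$. This gives
$$\mathbb Eh_J^2=\|\mathrm T_{\sqrt{1-\tau}}F\|_{L^2}^2\le h_0^{2-2/q}\le Ce^{-cR^{1/8}}G_0.$$
The process $h_j^2$ is a submartingale, and $h_T\ge c$ on $\mathcal E$. Therefore
$$\mathbb P(\mathcal E,\ T<J)\le C\,\mathbb Eh_J^2\le C\eta G_0.\tag{21}$$

**Step 2: the loss after time $T$.**

Since $h_T=\mathbb E[G_n\mid\mathcal F_T]$, Lemma 4 gives
$$\varepsilon(h_T-G_T)=-\mathbb E\Bigl[\sum_{j>T}D_j\Bigm|\mathcal F_T\Bigr]\le C\,\mathbb E\Bigl[\sum_{j>T}1_{\{Z_{j-1}\in K\}}u_j^2v_j^2\Bigm|\mathcal F_T\Bigr].$$
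If $Z_{j-1}\in K$, then (3) gives $\mathbb E[f(x)\partial_{i_j}g(y)\mid\mathcal F_{j-1}]\ge cv_j^\kappa$. In that case, for any $\theta\in(0,1)$,
$$v_j^2\le\theta^2+C\theta^{-\kappa}\,\mathbb E[f(x)\partial_{i_j}g(y)\mid\mathcal F_{j-1}].$$

Because $(a_j)$ is a martingale in $[0,1]$, we have $\mathbb E[\sum_{l\ge j}u_l^2\mid\mathcal F_{j-1}]\le1$. Hence $V=\sum_{j>T}u_j^2$ satisfies $\mathbb E[V\mid\mathcal F_T]\le1$. From $V^2\le2\sum_{j>T}u_j^2\sum_{l\ge j}u_l^2$ we also get $\mathbb E[V^2\mid\mathcal F_T]\le2$.

If $j>T\ge J$, then $U_{i_j}\le\tau$. Also, $\mathcal E\cap\{j>T\}\in\mathcal F_{j-1}$. Combining these facts with (14), (15) and (21) gives
$$\varepsilon(h_0-G_0)\le C(\eta+\theta^2)G_0+C\theta^{-\kappa}\,\mathbb EW,\tag{22}$$
where
$$W=1_{\mathcal E}\sum_{j>T}1_{\{U_{i_j}\le\tau\}}\,u_j^2\,f(x)\,\partial_{i_j}g(y).$$
We will show that $\mathbb EW\le C\eta G_0$.

**Step 3: averaging over the order.**

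Let $j(i)$ be the step at which coordinate $i$ is revealed, and define
$$p_i(x)=\mathbb E\bigl[1_{\{U_i\le\tau\}}u_{j(i)}^2\bigm|x\bigr]\in[0,\tau].$$
We check (16). Let $I\subseteq[n]$ contain each index independently with probability $\lambda$. Let $f_{I,x}$ be $f$ with the coordinates outside $I$ fixed according to $x$, and let $\widehat{f_{I,x}}(i)$ be its degree-one Fourier coefficients. Conditioning on $U_i=\lambda$ shows that
$$p_i(x)=\int_0^\tau p_i^\lambda(x)\,d\lambda,\qquad p_i^\lambda(x)=\mathbb E_I\bigl[\widehat{f_{I,x}}(i)^2\bigm|i\in I\bigr]\in[0,1].$$
By Parseval's identity,
$$\lambda\sum_ip_i^\lambda(x)=\mathbb E_I\sum_{i\in I}\widehat{f_{I,x}}(i)^2\le1.$$
Thus $|p^\lambda(x)|_q\le\lambda^{-1/q}$ for $q\ge1$. Integrating over $\lambda$ proves (16).

Let $Y$ be as in Lemma 5. Since $W\le1_{\mathcal E}V$, Cauchy–Schwarz, Lemma 5 and (15) give
$$\mathbb E[W1_{\{Y>\eta\}}]\le\sqrt{2\,\mathbb P(\mathcal E)\,\mathbb P(\mathcal E,\ Y>\eta)}\le Ce^{-R/2}G_0.\tag{23}$$
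On $\{Y\le\eta\}$, drop the factor $1_{\mathcal E}$ and the restriction $j>T$, and average over $U$. Since $Y$ does not depend on $U$,
$$\mathbb E[W1_{\{Y\le\eta\}}]\le\mathbb E\Bigl[f(x)1_{\{Y\le\eta\}}\sum_ip_i(x)\partial_ig(y)\Bigr].\tag{24}$$

**Step 4: summation by parts.**

Fix $x$. For every function $\Psi(y)$,
$$\mathbb E[Y\Psi\mid x]=\frac{\sigma^2}2\sum_ip_i\,\mathbb E[\partial_i\Psi\mid x].$$
Let $\chi$ equal $1$ on $(-\infty,2\eta]$, equal $0$ on $[3\eta,\infty)$, and be linear in between. Take $\Psi=g\,\chi(Y)$.

Flipping $y_i$ changes $Y$ by $2p_i\le\eta$, and $g(y^{i\to-1})\le g(y)$. Therefore
$$\partial_i\Psi=\partial_ig\cdot\chi\bigl(Y(y^{i\to1})\bigr)+g(y^{i\to-1})\,\partial_i[\chi(Y)]\ge1_{\{Y\le\eta\}}\partial_ig-\frac{2p_i}\eta\,g.$$
Also $Y\Psi\le3\eta g$. Hence
$$\mathbb E\Bigl[1_{\{Y\le\eta\}}\sum_ip_i\partial_ig\Bigm|x\Bigr]\le\Bigl(\frac{6\eta}{\sigma^2}+\frac{2|p|_2^2}\eta\Bigr)\mathbb E[g\mid x]\le C\eta\,\mathbb E[g\mid x].$$
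So the right side of (24) is at most $C\eta h_0\le C\eta G_0$. Together with (23), this gives $\mathbb EW\le C\eta G_0$.

Finally, take $\theta=\eta^{1/(\kappa+2)}$ in (22). Since $\kappa+2\le3\kappa$,
$$\varepsilon(h_0-G_0)\le CR^{-1/(4(\kappa+2))}G_0\le CR^{-(1-\rho)/12}G_0=CR^{-2\gamma}G_0.\qquad∎$$

## 7. Proof of Theorem 1

**The value of majority.** Let $N$ be standard normal and put $V_*=\Phi(N/\sqrt\nu)$. By the central limit theorem, $\mathrm{Maj}_k=2\,\mathbb E(1-V_*)^k$; see [11, Section 4]. By Mills' ratio, as $v\downarrow0$, the density of $V_*$ is
$$\sqrt\nu\,\bigl(\sqrt{2\pi}\,\phi(\Phi^{-1}(v))\bigr)^{\nu-1}=\sqrt\nu\,v^{\nu-1}\bigl(4\pi\log\tfrac1v\bigr)^{(\nu-1)/2}\Bigl(1+O\Bigl(\frac{\log\log(1/v)}{\log(1/v)}\Bigr)\Bigr).$$
Substitute $v=u/k$. For real $k\to\infty$, both $\mathbb E(1-V_*)^k$ and $\mathbb Ee^{-kV_*}$ equal
$$\sqrt\nu\,\Gamma(\nu)\,k^{-\nu}(4\pi\log k)^{(\nu-1)/2}\Bigl(1+O\Bigl(\frac{\log\log k}{\log k}\Bigr)\Bigr).\tag{25}$$
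Here the range $(\log k)^{-2/\nu}\le u\le(\log k)^2$ gives the main term, and the rest has relative size $O((\log k)^{-2})$. Since $\mathcal M_k\ge\mathrm{Maj}_k$, it remains to prove the upper bound.

**The upper bound.** Write $\mathrm T_\rho g(x)=\mathbb E[g(y)\mid x]$ for $\rho$-correlated $x,y$. Fix an output value, and let $g_j$ be the indicator that player $j$ outputs the other value. By Hölder's inequality, the probability that all players output the fixed value is
$$\mathbb E\prod_{j=1}^k(1-\mathrm T_\rho g_j)\le\max_j\mathbb Ee^{-k\mathrm T_\rho g_j}.$$
Thus $\mathcal M_k\le2\sup_g\mathbb Ee^{-k\mathrm T_\rho g}$, where $g$ ranges over indicators of mean $\frac12$.

Fix such a $g$. Let $q$ be the nondecreasing quantile function of $\mathrm T_\rho g$, and let $q_*(a)=\Phi(\Phi^{-1}(a)/\sqrt\nu)$ be that of $V_*$. Then $\int_0^aq_*=\Lambda_{-\rho}(a,\frac12)$. Define $a_0$ by $q_*(a_0/2)=k^{-1/2}$, so that $\log(1/a_0)\asymp\log k$.

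Apply (1) to $B=\{g=1\}$ and to a set $A$ of measure $a$ on which $\mathrm T_\rho g$ is smallest. After adding unused coordinates, such a set exists for every dyadic $a$. By continuity, for some $\zeta=O((\log k)^{-\gamma})$ independent of $g$,
$$\int_0^aq\ge\int_0^a\tilde q\quad\text{for all }0\le a\le a_0,\qquad\text{where }\tilde q=(1-\zeta)q_*.\tag{26}$$

By convexity, $e^{-kq}-e^{-k\tilde q}\le ke^{-kq}(\tilde q-q)$. On $[0,a_0]$, the function $ke^{-kq}$ is nonnegative and nonincreasing, so it is a positive mixture of indicators of initial intervals. Hence (26) gives
$$\int_0^{a_0}e^{-kq}\le\int_0^{a_0}e^{-k\tilde q}.$$
For $a>a_0$ and large $k$, (26) gives $q(a)\ge a_0^{-1}\int_0^{a_0}\tilde q\ge\frac14k^{-1/2}$. Therefore
$$\mathbb Ee^{-k\mathrm T_\rho g}\le\mathbb Ee^{-(1-\zeta)kV_*}+e^{-\sqrt k/4}.$$
By (25), the right side is $\frac12\bigl(1+O((\log k)^{-\gamma})\bigr)\mathrm{Maj}_k$. This proves Theorem 1. ∎

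The exponent $\gamma$ has not been optimized. Whether $r_k=1$ for all sufficiently large $k$ remains open.
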